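\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}\def\C{\mathbb C}\def\HH{\mathbb H}\def\CP{\mathbb{CP}}
\def\bp{\mathbf p}\def\bq{\mathbf q}\def\bx{\mathbf x}\def\bn{\mathbf n}
\def\bb{\mathbf b}\def\bu{\mathbf u}\def\bv{\mathbf v}\def\bZ{\mathbf Z}
\def\sC{\mathscr C}\def\sN{\mathscr N}\def\sT{\mathscr T}
\def\ip{\mathbin{\lrcorner}}\def\we{\wedge}\def\pd{\partial}
\def\si{\sigma}\def\la{\lambda}\def\om{\omega}\def\La{\Lambda^2_-}
\def\half{{\textstyle\frac12}}
\newcommand{\pr}[1]{\langle#1\rangle}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\Large\bf Circle quotients of the Bryant--Salamon spaces}
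\vskip20pt

\begin{quote}\small
{\bf Abstract.} The symplectic structure on the circle quotient of each complete Bryant--Salamon $G_2$ manifold, and of each of their cones, is analysed for every action that is free outside a fixed set of codimension four. Whenever there are fixed points, the quotient is $\C^3$ or $T^*S^3$ with its standard symplectic form, and the fixed set is special Lagrangian. Free actions yield toric Calabi--Yau threefolds, with the exception of one action on a cone and one sequence of actions on $S^3\times\R^4$.
\end{quote}

\tableofcontents

\section{Introduction}

Let $M$ be one of the manifolds
\[ \La T^*S^4,\qquad \La T^*\CP^2,\qquad S^3\times\R^4, \]
equipped with its complete metric of holonomy $G_2$ \cite{BS,GPP}, or else one of their three asymptotic cones. We refer to all six as \emph{Bryant--Salamon spaces}. The $G_2$ 3-form $\varphi$ is invariant by $SO(5)$, $PU(3)$ or $Sp(1)^3/\{\pm1\}$ respectively. If $X$ generates a circle subgroup $S^1$ with fixed set $F$, then
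\[ \si=X\ip\varphi \]
is a symplectic form on $(M\setminus F)/S^1$. A circle of the third group is conjugate to $(e^{im_1t},e^{im_2t},e^{im_3t})$ with $m_l\ge0$, and we label it by its weights $m=(m_1,m_2,m_3)$.

Acharya, Bryant and Salamon \cite{ABS} studied the action of $SO(2)\subset SO(5)$ on the cone $\sC=\R^+\times\CP^3$. They discovered global Darboux coordinates, which identify the quotient with the standard symplectic $\R^6$ minus its origin \cite[Theorem 7.2]{ABS}. For the complete metric they obtained a formula for $\si$, but did not put it in standard form. Their quotient was related to coassociative fibrations in \cite{KL}.

The background is the work of Atiyah and Witten \cite{AW}, in which a fixed set of codimension four represents a D6-brane (see also \cite{AMV,AV}). They found three circles whose quotients are topologically $\R^6$, and observed that the fixed sets resemble known special Lagrangians in $\C^3$. The induced $SU(3)$ structure is not itself Calabi--Yau \cite{AS,ABS}. One can nevertheless ask whether $\si$ is the K\"ahler form of \emph{some} Calabi--Yau structure for which $F$ is special Lagrangian.

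We shall extend the theorem of \cite{ABS} to all six spaces, and to every circle whose fixed set is non-empty and of pure codimension four. The answer to the question is then always yes. The outcome is displayed in Table 1, where $\Pi_\theta=e^{i\theta}\R^3$, $\sN$ is the $SO(3)$-invariant Lawlor neck, and $\sT_c$ is the Harvey--Lawson smoothing of the torus cone $\sT_0$. The origin is deleted in the conical cases.

\begin{center}\small
\begin{tabular}{|c|c|c|c|c|}\hline
$M$ & circle & quotient & $F$ (complete) & $F$ (cone)\\\hline\hline
$\La T^*S^4$ & $SO(2)$ & $\C^3$ & $\sN$ & $\Pi_{\pi/6}\cup\Pi_{-\pi/6}$\\
$\La T^*\CP^2$ & $\mathrm{diag}(1,e^{it},e^{it})$ & $\C^3$ & $\sN\cup\Pi_{\pi/2}$ & $\Pi_{\pi/6}\cup\Pi_{-\pi/6}\cup\Pi_{\pi/2}$\\
$S^3\times\R^4$ & $(\half,\half,\half)$ & $\C^3$ & $\sT_c$ & $\sT_0$\\
$S^3\times\R^4$ & $(0,0,1)$ & $T^*S^3$ & zero section & (free action)\\\hline
\end{tabular}\\[5pt]
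Table 1: Quotients with fixed sets of codimension four
\end{center}

We also treat all free actions. These produce the cones over all the Sasaki--Einstein manifolds $Y^{p,q}$ and $L^{a,b,c}$, but they show too that the answer is not always yes. One free quotient of the cone over $S^3\times S^3$ is not symplectomorphic to any K\"ahler cone, and a sequence of free quotients of $S^3\times\R^4$ have no invariant K\"ahler structure. There are no other exceptions. The full statement is Theorem \ref{main}.

\begin{center}\small
\begin{tabular}{|l|c|l|}\hline
\multicolumn{3}{|c|}{\sc Glossary of notation}\\\hline\hline
$c$ & $M$ & size of the zero section ($c=0$ for a cone)\\
$K$ && identity component of the centralizer of $S^1$\\\hline
$r,\ \tau$ & $\La T^*N$ & fibre norm, tautological 2-form\\
$\bp,\bq$ && Darboux coordinates\\\hline
$a$ & $S^3\times\R^4$ & fibre norm squared\\
$\theta_l,\ \bn_l$ && Maurer--Cartan forms, Hopf maps\\
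$\la$ && primitive of $\si$\\\hline
$\om_0,\ \ell$ & $\C^d$ & K\"ahler form, primitive of $2\om_0$\\\hline
\end{tabular}
\end{center}

In Section \ref{asd}, we trace the coordinates of \cite{ABS} to the quaternion-K\"ahler moment map, and obtain them for both bundles of 2-forms (Theorem \ref{darboux}). The fixed sets are moved into special Lagrangian position in Section \ref{so3}. For $S^3\times\R^4$, a Gram matrix accomplishes both tasks at once (Theorem \ref{gram}). Free actions occupy Sections \ref{free} and \ref{nonK}. In Section \ref{weights}, we return to $\sC$ and give a flat model for its quotient by a circle with arbitrary weights.

\section{Preliminaries}

Call the circle \emph{admissible} if it acts freely on $M\setminus F$ and every component of $F$ has dimension 3. We allow $F$ to be empty. The quotient is then a topological manifold, on which the identity component $K$ of the centralizer of $S^1$ acts.

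\begin{definition}
A symplectic $K$-manifold $W$ with a subset $L$ is a \emph{model} for the quotient if there is an equivariant homeomorphism $M/S^1\to W$ that maps $F$ onto $L$ and, away from $F$, is a diffeomorphism identifying $\si$ with a non-zero constant multiple of the symplectic form of $W$.
\end{definition}

The constant is harmless, since a Calabi--Yau structure can be rescaled and conjugated. Since $\si$ is non-degenerate, smoothness of the inverse map is automatic.

The special Lagrangians we need are due to Harvey and Lawson \cite[III.3]{HL}. They are
\begin{align*}
\sN&=\{z\bn:\ \bn\in S^2,\ \mathrm{Re}\,z^3=1,\ |\arg z|<\pi/6\},\\
\sT_c&=\{\bZ\in\C^3:\ |Z_1|^2=|Z_2|^2=|Z_3|^2-c,\ Z_1Z_2Z_3\in[0,\infty)\},
\end{align*}
and the planes $\Pi_{\pm\pi/6},\Pi_{\pi/2}$, which have the same phase as $\sN$. The canonical symplectic form of $T^*S^3$ is the K\"ahler form of the deformed conifold \cite{CO}, in which the zero section is special Lagrangian.

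Consider next the symplectic quotient of $\C^4$ by a circle with weights $(p_1,p_2,-q_1,-q_2)$, where $p_1+p_2=q_1+q_2$. Suppose that the four integers are positive, with each $p_l$ coprime to each $q_{l'}$. Then the quotient at level zero, minus its vertex, is the symplectic cone underlying a toric Calabi--Yau cone \cite{CLPP,MS,FOW}. These are the cones over the spaces $L^{a,b,c}$, which include $Y^{p,q}$. At a positive level, the weights $(1,1,-1,-1)$ and $(1,1,0,-2)$ give the symplectic manifolds underlying two complete Calabi--Yau metrics: the resolved conifold \cite{CO}, and the product of $\C$ with Eguchi--Hanson space.

\begin{theorem}\label{main}
Let an admissible circle act on a Bryant--Salamon space $M$.
\begin{enumerate}
\item[(i)] If $F\ne\emptyset$, the circle is conjugate to one in Table 1, and the quotient has the model shown there.
\item[(ii)] If $F=\emptyset$, then $M$ is $S^3\times\R^4$ or its cone. Except in cases {\rm(iii)} and {\rm(iv)}, the quotient is modelled on one of the Calabi--Yau quotients of $\C^4$ above, and each of these occurs.
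\item[(iii)] If $M$ is the cone and $m$ is a permutation of $(1,1,0)$, the quotient is not symplectomorphic to a K\"ahler cone over any closed manifold.
\item[(iv)] If $M=S^3\times\R^4$ and $m=(1,0,n)$ or $(0,1,n)$ with $n\ge2$ an integer, no $K$-invariant integrable complex structure is compatible with $\si$.
\end{enumerate}
\end{theorem}

We shall use Gray's stability theorem in the following form. If $\alpha_u$ is a smooth path of $K$-invariant contact forms on a closed manifold $Y$, then the symplectizations $(\R^+\times Y,\,d(a\alpha_u))$ are isomorphic by equivariant maps that commute with dilations.

For $y\in\C^d$, put $\ell(y)=\mathrm{Im}\sum\bar y_l\,dy_l$, so that $d\ell=2\om_0$. We regard a quaternion $y=z+z'j$ as a point of $\C^2$, and call $z$ its \emph{complex part}. Then
\begin{equation}\label{ell}
\pr{i,dy\,\bar y}=\ell(z)+\ell(z')=\ell(y),\qquad \pr{i,\bar y\,dy}=\ell(z)-\ell(z').
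\end{equation}

\section{Anti-self-dual 2-forms}\label{asd}

Let $N$ be $S^4$ or $\CP^2$. Normalize the norm on $\La T^*N$ so that $|V\ip\eta|=|V|\,|\eta|$. Let $r=|\eta|$, and write the tautological 2-form as $\tau=r\hat\tau$, with $\hat\tau$ defined on the twistor space $\{r=1\}$. Up to a constant factor, the 3-form of \cite{BS} is given for $r>0$ by
\begin{equation}\label{phi}
\varphi=f\,d\tau+r\,df\we\nu,\qquad f=(c+r^2)^{1/4}.
\end{equation}
Here $\nu$ is a constant multiple of the area form of the twistor fibres, extended so as to annihilate horizontal vectors. The equation $d\varphi=0$ says that $\Omega=\hat\tau-\nu$ is closed, and
\begin{equation}\label{phi2}
\varphi=d(f\tau)-r\,df\we\Omega.
\end{equation}

For the moment, $X$ can be any Killing field on $N$, lifted to $\La T^*N$. The section in the next lemma is its moment map in the sense of Galicki and Lawson \cite{GL}.

\begin{lemma}
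There is a unique section $s$ of $\La T^*N$ such that $X\ip\Omega=d\pr{s,\eta}$ on the twistor space. It satisfies
\begin{equation}\label{GL}
\pr{\nabla_Vs,\eta}=\eta(X,V).
\end{equation}
\end{lemma}

\begin{proof}
The twistor space is simply connected, and $\eta\mapsto-\eta$ reverses the sign of $\Omega$. So $X$ has a unique odd Hamiltonian. The vertical part of $X$ is an infinitesimal rotation of each fibre, so this Hamiltonian is fibrewise linear. Evaluating on the horizontal lift of $V$ gives \eqref{GL}.
\end{proof}

Where $X\ne0$, the map $\eta\mapsto X\ip\eta$ is an isomorphism onto the annihilator of $X$. There is therefore a unique vector field $E\perp X$ with
\begin{equation}\label{E}
\eta(X,E)=\pr{s,\eta}\quad\hbox{for all }\eta.
\end{equation}
By \eqref{GL}, $\nabla s$ has rank 3 and $\nabla_Es=s$. If also $s\ne0$, then
\begin{equation}\label{ds}
E|s|=|s|,\qquad \big|d|s|\big|=|X|.
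\end{equation}

\begin{proposition}\label{local}
Let $\bx$ be a submersion from an open subset of $\{X\ne0\}\subset N$ to $\R^3$, with $X\bx=0$ and $E\bx=\bx$. Define $\bp,\bq$ over this subset by
\[ \bp=f\,\bx,\qquad X\ip\eta=\bq\cdot d\bx. \]
Then $\si=\sum dp_l\we dq_l$.
\end{proposition}

\begin{proof}
We have $X\ip\tau=\bq\cdot d\bx$, and \eqref{E} gives $\pr{s,\eta}=\bq\cdot\bx$. By \eqref{phi2},
\begin{align*}
\si&=-d(f\,\bq\cdot d\bx)+r\,df\we d(r^{-1}\bq\cdot\bx)\\
&=-d\big(f\,\bq\cdot d\bx+(\bq\cdot\bx)\,df\big)=-d(\bq\cdot d\bp).\qedhere
\end{align*}
\end{proof}

A circle in $SO(5)$ with two non-zero weights has two isolated fixed points on $S^4$, and rotates the fibre over at least one of them. So $F$ has a 1-dimensional component. The same happens for a circle in $PU(3)$ with three distinct weights. This leaves the first two circles of Table 1, to which we now restrict.

Both commute with a group that acts on the quotient as $SO(3)$. Write points of $N$ as
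\[ (\cos t\,e^{i\theta},\ \sin t\,\bn)\in S^4\quad\hbox{or}\quad[\cos t:\sin t\,\xi]\in\CP^2,\qquad 0\le t\le\pi/2, \]
where in the second case $\bn\in S^2$ is the Hopf image of $\xi\in S^3$. Set $\delta=1$ for $S^4$ and $\delta=2$ for $\CP^2$, and give $X$ period $2\pi/\delta$. The metric on $N/S^1$ and the length of $X$ are
\begin{equation}\label{met}
dt^2+\delta^{-2}\sin^2t\,|d\bn|^2,\qquad |X|=\delta\sin^{\delta-1}t\,\cos t.
\end{equation}
Let $\bx=\sin^\delta t\ \bn$, which is a smooth map $N\to\R^3$.

\begin{theorem}\label{darboux}
For every $c\ge0$, the map $\bp+i\bq$ extends to $M$ and exhibits $(\C^3,\om_0)$, minus the origin if $c=0$, as a model for the quotient. The image of $F$ is
\begin{equation}\label{quartic}
\{(p+iq)\bn:\ \bn\in S^2,\ p>0,\ p^4-q^2=c\},
\end{equation}
together with the plane $\bp=0$ when $N=\CP^2$.
\end{theorem}

\begin{proof}
The section $s$ is $K$-invariant. It vanishes at $t=0$, where the stabilizer fixes no non-zero element of $\La$. It has no zeros for $0<t<\pi/2$, where $\nabla s$ has rank 3 and the $K$-orbits are hypersurfaces. Hence $|s|=\sin^\delta t$, by \eqref{ds} and \eqref{met}. Invariance forces $E$ to be a multiple of $\pd_t$, so $E\bx=\bx$. Thus Proposition \ref{local} applies wherever $X\ne0$ on $N$.

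Let $\bq_\perp$ be the component of $\bq$ orthogonal to $\bn$. Substituting \eqref{met} into $r|X|=|\bq\cdot d\bx|$ gives
\begin{equation}\label{r}
(r^2-|\bq|^2)\cos^2t=|\bq_\perp|^2\sin^2t,\qquad r\ge|\bq|.
\end{equation}

Next we extend $\bq$. If $Y_\bv$ is the Killing field in the commuting $\mathfrak{so}(3)$ with $Y_\bv\bx=\bv\times\bx$, then
\[ \bv\cdot(\bx\times\bq)=\eta(X,Y_\bv),\qquad \bx\cdot\bq=\pr{s,\eta}. \]
So $\bq$ is smooth wherever $\bx\ne0$. Over the 2-sphere $t=\pi/2$ we get $\bq=\pr{s,\eta}\bn$. There the circle rotates each fibre about $s$ with weight one, so $\bq$ and $r$ separate its orbits. Near the isolated fixed point of $\CP^2$, the metric is flat and $\bx$ is the hyperk\"ahler moment map of $X$, up to relative errors $O(t^2)$. The forms $\eta_l$ defined by $X\ip\eta_l=dx_l$ therefore converge to a basis of $\La$. So $\bq$ extends continuously, and restricts to a linear isometry on this fibre, which lies in $F$.

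It follows that $(\bx,\bq,r)$ identifies the orbits in $\La T^*N$ with the solutions of \eqref{r}, where $|\bx|=\sin^\delta t\le1$. In terms of $\bp=f\bx$, these conditions read
\[ (r^2-|\bq|^2)\big(f^{2/\delta}-|\bp|^{2/\delta}\big)=|\bp|^{2/\delta}|\bq_\perp|^2,\qquad r\ge|\bq|,\quad f\ge|\bp|. \]
Fix $(\bp,\bq)$. The inequalities confine $r$ to a closed half-line, on which the left-hand side increases strictly from $0$ to $\infty$. So there is exactly one solution $r$, and it is bounded if $(\bp,\bq)$ is. When $c=0$, it vanishes only at the origin, which we match with the vertex of the cone. The resulting map onto $\C^3$ is continuous, proper and bijective, hence a homeomorphism.

Finally, $F$ consists of the multiples $\eta=qs$ over $t=\pi/2$, and the fibre over the isolated fixed point if there is one.
\end{proof}

\begin{remark}
In the notation of \cite{ABS}, the coordinates for the complete metric over $S^4$ are, up to normalization,
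\[ \bp=(1+R^{-4})^{1/4}(\bu+\bv),\qquad \bq=R(\bu-\bv). \]
\end{remark}

\section{SO(3) invariance}\label{so3}

The Lagrangian \eqref{quartic} is not special, even when $c=0$. We correct this by a change of Darboux coordinates, and so obtain the first two rows of Table 1.

\begin{proposition}
If $c>0$, there is an $SO(3)$-equivariant symplectomorphism of $\C^3$ that maps \eqref{quartic} to $\sN$ and preserves $\Pi_{\pi/2}$. If $c=0$, there is one of $\C^3\setminus0$ that maps the image of $F$ to the planes in Table 1.
\end{proposition}

\begin{proof}
Let $c>0$ and $p_0=c^{1/4}$. The profile curves of \eqref{quartic} and $\sN$ are the graphs of $\pm q(p)$ and $\pm Q(P)$, where
\[ q=\sqrt{p^4-c}\quad(p\ge p_0),\qquad Q=\sqrt{(P^3-1)/(3P)}\quad(P\ge1). \]
Define $P=h(p)$ by $\int_1^PQ\,dP=\int_{p_0}^pq\,dp$. The $2/3$ power of each integral is smooth with positive derivative on its closed half-line, and is unbounded. So $h\colon[p_0,\infty)\to[1,\infty)$ is a diffeomorphism, and $Q(h(p))\,h'(p)=q(p)$.

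Extend $h$ to a diffeomorphism of $[0,\infty)$ that is linear near $0$. The cotangent lift of $\bp\mapsto h(|\bp|)\,\bp/|\bp|$ preserves $\{\bp=0\}$, and sends $(p\bn,q\bn)$ to $(h(p)\bn,\,q\bn/h'(p))$. This is the required map.

Let $c=0$. For $\frac13\le u\le\frac12$, the Liouville field
\[ V_u=u\,\bp\cdot\pd_\bp+(1-u)\,\bq\cdot\pd_\bq \]
identifies $\C^3\setminus0$ with the symplectization of $(S^5,V_u\ip\om_0)$. Gray's theorem provides an equivariant symplectomorphism taking $V_{1/3}$ to $V_{1/2}$. Each component of the image of $F$ is swept out by $V_{1/3}$ from a 2-dimensional $SO(3)$ orbit. Such orbits have the form $zS^2$ with $z\in\C^*$, so the components are mapped to distinct punctured planes $\Pi_\theta$. To finish, apply an element of $SL(2,\R)$ to $\C^3=\R^2\otimes\R^3$. This group is transitive on unordered pairs, and on unordered triples, of lines in $\R^2$.
\end{proof}

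\section{The spin bundle of $S^3$}\label{spin}

Represent a point of $S^3\times S^3$ by three unit quaternions $(g_1,g_2,g_3)$, modulo simultaneous left multiplication. The group $Sp(1)^3$ acts on the right. Put
\[ \theta_l=dg_l\,\bar g_l,\qquad \bn_l=g_l\,i\,\bar g_l. \]
We have $X=\sum m_lX_l$, where $X_l$ generates $g_l\mapsto g_le^{it}$, so that $\theta_l(X)=m_l\bn_l$. With $a\ge0$ as radial variable, the coordinates on $S^3\times\R^4$ are
\[ h=\bar g_1g_2\in S^3,\qquad x=\sqrt a\,\bar g_1g_3\in\HH. \]

Up to scale, the only invariant 2-form on $S^3\times S^3$ is
\[ \om=\pr{\theta_1\we\theta_2}+\pr{\theta_2\we\theta_3}+\pr{\theta_3\we\theta_1}. \]
Let $\upsilon$ be the wedge product of the three components of $\theta_1-\theta_2$, a volume form for the zero section. A closed invariant 3-form is a multiple of $\upsilon$ plus the derivative of a radial function times $\om$. Taking this function to be the radial variable, one obtains the standard expression
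\[ \varphi=2c\,\upsilon-d(a\,\om) \]
for the Bryant--Salamon form up to a constant factor (cf.\ \cite{FHN}). Positivity along the zero section is equivalent to $c>0$.

\begin{lemma}\label{lam}
Set $a_1=a_2=a$ and $a_3=a+c$. Then $\si=d\la$, where
\[ \la=\sum_{\rm cyclic}a_3\,\pr{m_1\bn_1+m_2\bn_2,\ \theta_2-\theta_1}. \]
\end{lemma}

\begin{proof}
We have $\si=d(a\,X\ip\om)+2c\,X\ip\upsilon$. The 1-form $X\ip\om=\sum_{\rm cyclic}m_1\pr{\bn_1,\theta_2-\theta_3}$ is the coefficient of $a$ in $\la$. Moreover,
\begin{equation}\label{dh}
\pr{\bn_1,\theta_2-\theta_1}=\pr{i,dh\,\bar h},\qquad \pr{\bn_2,\theta_2-\theta_1}=\pr{i,\bar h\,dh}.
\end{equation}
By the Maurer--Cartan equations, the derivatives of these two forms are $2X_1\ip\upsilon$ and $2X_2\ip\upsilon$, whilst $X_3\ip\upsilon=0$.
\end{proof}

Up to sign, the circle acts on the complex coordinates of $h$ with weights $m_1\mp m_2$, and on those of $x$ with weights $m_1\mp m_3$. We scale $m$ so that these are integers with no common factor. Interchanging $g_1$ and $g_2$ merely changes the sign of $\varphi$, as does any transposition when $c=0$.

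Fixed points require $m_1=m_2$. If both vanish, $F$ is the zero section. Otherwise, $F$ is a circle in the zero section unless $m_3=m_1$. Hence the admissible circles with $F\ne\emptyset$ are those in Table 1.

For $m=(0,0,1)$, the lemma gives $\la=-\pr{xi\bar x,\,dh\,\bar h}$. So $(h,x)\mapsto(h,xi\bar x)$ exhibits $S^3\times\R^3=T^*S^3$, with its zero section, as a model. The next result completes the proof of Theorem \ref{main}(i).

\begin{theorem}\label{gram}
Let $m=(\half,\half,\half)$. Let $z_1,z_2,z_3$ be the complex parts of $\bar g_2g_3$, $\bar g_3g_1$, $\bar g_1g_2$, and set $Z_l=\sqrt{a_l}\,z_l$. Then $\bZ$ exhibits $(\C^3,\sT_c)$, minus the origin if $c=0$, as a model for the quotient.
\end{theorem}

\begin{proof}
The $Z_l$ are smooth circle-invariant functions of $(h,x)$. By \eqref{ell} and \eqref{dh},
\[ \half\pr{\bn_1+\bn_2,\theta_2-\theta_1}=\ell(z_3). \]
So $\la=\ell(\bZ)$ and $\si=2\bZ^*\om_0$.

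Regard $\HH$ as a right complex vector space. Left multiplication by $Sp(1)$ and the circle together generate $U(2)$, and the $z_l$ are the Hermitian products of the three vectors $g_l$. The circle orbits in $S^3\times S^3$ therefore correspond to singular positive semi-definite $3\times3$ Hermitian matrices with unit diagonal.

Given $\bZ\in\C^3$ and $a>0$, let $\Gamma(a)$ be the Hermitian matrix with unit diagonal and
\[ \Gamma_{23}=Z_1/\sqrt a,\qquad \Gamma_{31}=Z_2/\sqrt a,\qquad \Gamma_{12}=Z_3/\sqrt{a+c}. \]
For $a'>a$, set $u=\sqrt{a/a'}$ and $v=\sqrt{(a+c)/(a'+c)}$, so that $u\le v<1$. Then
\[ \Gamma(a')=u\,\Gamma(a)+(v-u)\,\Gamma^\circ(a)+(1-v)I, \]
where $\Gamma^\circ$ is the block diagonal part of $\Gamma$ for $\C^2\oplus\C$. So $\Gamma(a)\ge0$ implies $\Gamma(a')>0$. Also $\Gamma(a)\to I$ as $a\to\infty$.

Consequently, either $\Gamma(a)$ is singular and semi-definite for exactly one $a>0$, or it is definite for all $a>0$. The second alternative holds precisely when $Z_1=Z_2=0$ and $|Z_3|^2\le c$. This disc is the bijective image of the quotient of the zero section (or of the vertex). Thus $\bZ$ is bijective on orbits.

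A singular $\Gamma$ has $\mathrm{tr}\,\Gamma^2\ge9/2$, whence $|\bZ|^2\ge3a/4$. So the map is proper, and a homeomorphism. Finally, $F$ is the closure of the locus where $\Gamma$ has rank one. This means that $|z_l|=1$ and $z_1z_2z_3=1$, so the image of $F$ is $\sT_c$.
\end{proof}

\section{Free actions}\label{free}

We saw in Section \ref{asd} that every circle acting on the first two types of space has fixed points. On $S^3\times\R^4$ we may assume that $m_1\ge m_2$, and the action is then free if and only if $m=(1,0,n)$ with $n$ an integer. On the cone we may assume that $m_1\ge m_2\ge m_3$. The action is free if and only if each of $m_1\pm m_2$ is coprime to each of $m_1\pm m_3$, in which case either $m_1>m_2$ or $m=(1,1,0)$. So Theorem \ref{main}(ii) will follow from the two results of this section.

Both rely on the same choice of gauge. Let $l=2$ or $3$, and let $\bb$ be a linear combination of $\bn_1,\bn_l$ with $\pr{\bb,\bn_1}>0$. Put $b=|\bb|$. There is a unique unit quaternion $g_0$ such that $g_0i\bar g_0=\bb/b$ and $\bar g_0g_1$ has positive complex part. It depends smoothly on $g_1$ and $\bb$.

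Where the angle $t$ between $\bn_1$ and $\bn_l$ lies in $(0,\pi)$, left multiplication allows us to arrange that
\begin{equation}\label{gauge}
\bb=b\,i,\qquad g_1=e^{k\beta_1/2}e^{i\psi_1},\qquad g_l=e^{k\beta_l/2}e^{i\psi_l},
\end{equation}
with $|\beta_1|<\pi/2$ and $\beta_l-\beta_1=t$. Then $g_0=e^{i\psi_1}$. For both indices, $\bn=i\cos\beta+j\sin\beta$ and $\theta=\bn\,d\psi+\half k\,d\beta$. Moreover,
\begin{equation}\label{euler}
\bar g_1g_l=\cos\tfrac t2\ e^{-i(\psi_1-\psi_l)}+\sin\tfrac t2\ e^{-i(\psi_1+\psi_l)}k.
\end{equation}

For $m=(1,0,n)$, Lemma \ref{lam} becomes
\begin{equation}\label{lamn}
\la=\pr{\bb,\theta_2}+\pr{na\,\bn_3-c\,\bn_1,\theta_1}-a\pr{\bn_1,\theta_3},\qquad \bb=(a+c)\bn_1-na\,\bn_3.
\end{equation}

\begin{proposition}\label{n01}
For $m=(1,0,0)$, the quotient is modelled on the conifold if $c=0$, and on its resolution if $c>0$. For $m=(1,0,1)$ and $c>0$, it is modelled on the product of $\C$ with Eguchi--Hanson space.
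\end{proposition}

\begin{proof}
If $n=0$ then $\la=\ell(y)-\ell(x)$, where $y=\sqrt{a+c}\,h$ satisfies $|y|^2-|x|^2=c$. The claim follows on conjugating the complex coordinates of $x$.

Let $n=1$. Write $x=x_++x_-j$ and $A=a\pr{\bn_1,\bn_3}$, so that $2|x_\pm|^2=a\pm A$. Put $y=\sqrt b\,\bar g_0g_2$. In the gauge \eqref{gauge} with $l=3$,
\[ \la=\ell(y)+w_+\,d(\psi_1-\psi_3)+w_-\,d(\psi_1+\psi_3), \]
where $w_-=\half(b-c)$ and $w_+=w_-+A$. Now $b^2=c^2+2(a+c)(a-A)$. For fixed $A$, the function $b$ therefore increases from $c+|A|-A$ to $\infty$, with positive derivative, as $a$ increases from $|A|$. So $(|x_+|^2,|x_-|^2)\mapsto(w_+,w_-)$ is a diffeomorphism of the closed quadrant preserving each edge, and the ratios $w_\pm/|x_\pm|^2$ are smooth and positive.

Set $y_\pm=\sqrt{w_\pm}\,\bar x_\pm/|x_\pm|$. By \eqref{euler}, $\la=\ell(y,y_+,y_-)$. These functions map $M$ diffeomorphically onto the hypersurface $|y|^2-2|y_-|^2=c$ in $\C^4$, on which $-X$ has weights $(1,1,0,-2)$.
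\end{proof}

For the remaining weights, we shall regard $\la$ as a connection on a symplectic vector bundle over $S^3$ with definite curvature, as in Weinstein's theory of fat bundles \cite{Wei}. We then deform it to an abelian connection.

\begin{theorem}\label{Labc}
Suppose that the circle acts freely on the cone, with $m_1>m_2\ge m_3$. Then the quotient is modelled on the symplectic quotient of $\C^4\setminus0$ at level zero, with weights
\[ (m_1-m_2,\ m_1+m_2,\ m_3-m_1,\ -m_3-m_1). \]
\end{theorem}

\begin{proof}
By Proposition \ref{n01}, we may assume that $m_2>0$. Use \eqref{gauge} with $l=2$ and
\[ \bb=m_1\bn_1-m_2\bn_2,\qquad b^2=m_1^2+m_2^2-2m_1m_2\cos t. \]
Then $b\cos\beta_2=m_1\cos t-m_2$ and $b\sin\beta_2=m_1\sin t$. Set
\[ \rho=ab,\qquad \rho\,\bn_3=Ai+Bj+Ck,\qquad \psi=\psi_2-\frac{m_2}{m_1}\psi_1. \]
The functions $h$ and $y=y_3+y_4j=\sqrt\rho\,\bar g_0g_3$ identify the cone with $S^3\times(\HH\setminus0)$. Note that $\rho=|y|^2$ and $A=|y_3|^2-|y_4|^2$.

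Given functions $\kappa,H_0,H_1,H_2$ of $t$, put $H=H_0\rho+H_1A+H_2B$ and
\[ \la(H,\kappa)=-\rho\pr{i,\theta_3}+\frac{m_3}{m_1}A\,d\psi_1+H\,d\psi+\half\kappa\,C\,dt. \]
This 1-form is circle-invariant, annihilates $X$, and is homogeneous of degree one in $a$. Lemma \ref{lam} reads
\[ \la=a\big(m_1\pr{\bn_1,\theta_2}-m_2\pr{\bn_2,\theta_1}-\pr{\bb,\theta_3}+m_3\pr{\bn_3,\theta_1-\theta_2}\big). \]
Substituting \eqref{gauge} shows that $\la$ is the member $u=1$ of the family $\la(H^u,u\kappa_0)$, $0\le u\le1$, where
\[ \kappa_0=-\frac{m_3}b,\qquad H^u=\frac{m_1\cos t}b\,\rho-\frac{m_3(m_1\cos t-m_2)}{b^2}A-u\,\frac{m_1m_3\sin t}{b^2}B. \]
Every member is smooth on the cone, since it equals
\[ \la-(1-u)\,m_3\,a\pr{\bn_3^\perp,\theta_1-\theta_2}, \]
with $\bn_3^\perp$ the component of $\bn_3$ orthogonal to $\bb$.

\smallskip\emph{Non-degeneracy.} On a fibre over $S^3$, the form $d\la(H,\kappa)$ restricts to $\varpi=-d\ell(y)$. Define Hamiltonian vector fields on the fibre by $V_G\ip\varpi=-dG$. Then $V_\rho$ generates $g_3\mapsto e^{-i\theta}g_3$, so $V_\rho C=-2B$. The field $V_A$ is a multiple of $X_3$, which preserves $C$. Using $\rho^2=A^2+B^2+C^2$, we deduce that
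\[ V_C\,\rho=2B,\qquad V_CA=0,\qquad V_CB=2\rho. \]
On a slice where $\psi_1$ is constant, it follows that $(d\la(H,\kappa))^3=3\Theta\,dt\we d\psi\we\varpi^2$, where
\[ \Theta=\pd_tH-\half\kappa\,V_CH=(H_0'-\kappa H_2)\rho+H_1'A+(H_2'-\kappa H_0)B. \]
The volume form of $S^3$ is a constant times $\sin t\,dt\we d\psi_1\we d\psi_2$. So a \emph{smooth} form $\la(H,\kappa)$ defines a contact form on $(S^3\times S^3)/S^1$ provided that
\begin{equation}\label{fat}
\Theta\le-\varepsilon\rho\sin t\quad\hbox{for some }\varepsilon>0.
\end{equation}
For fixed $\kappa$, this condition is convex in $H$. It holds for $\la$ itself, because $bb'=m_1m_2\sin t$ gives
\begin{align*}
-\frac{b^3\,\Theta}{m_1\sin t}&=\Big(\sum m_l^2-m_1m_2\cos t\Big)\rho-\frac{m_3}b\Big((m_1^2-m_2^2)A+2m_1m_2\sin t\,B\Big)\\
&=\half\rho\sum_{l<l'}|m_l\bn_l-m_{l'}\bn_{l'}|^2\ \ge\ \half\rho\,b^2.
\end{align*}

\emph{The deformation.} Since \eqref{fat} may fail for $H^u$ when $u<1$, we modify the family. Let
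\[ P(v)=m_1(\rho\cosh v+B\sinh v)-m_3A. \]
As $m_1>m_3$, the Cauchy--Schwarz inequality shows that $P(v)>0$. If $v(t)$ satisfies $v'=\kappa$, then $H=P(v)$ has $\Theta=0$.

Choose a smooth function $\chi$ on $[0,\pi]$ that equals $\cos t$ near $0$, has negative derivative on $(0,2\pi/3)$, and vanishes on $[2\pi/3,\pi]$. Set $v_0=u\int_0^t\kappa_0$ and $v_\pi=u\int_\pi^t\kappa_0$, and define
\[ \tilde H^u=\frac{\chi(t)}{m_1-m_2}P(v_0)-\frac{\chi(\pi-t)}{m_1+m_2}P(v_\pi). \]
The pair $(\tilde H^u,u\kappa_0)$ has
\[ \Theta=\frac{\chi'(t)}{m_1-m_2}P(v_0)+\frac{\chi'(\pi-t)}{m_1+m_2}P(v_\pi), \]
which satisfies \eqref{fat}.

To check smoothness, note that $b=m_1\mp m_2$ at $t=0,\pi$. The coefficients of $\rho$ and $A$ in $\tilde H^u-H^u$ are even about both endpoints, and vanish there. The coefficients of $B$ in $\tilde H^u$ and $H^u$ are odd about both endpoints, with the same derivative $\mp um_1m_3/(m_1\mp m_2)^2$. So $(\tilde H^u-H^u)\,d\psi$ is the smooth form $\sin^2t\,d\psi$ times a combination of the smooth functions $\rho$, $A$, $B\sin t$, with coefficients smooth in $(u,\cos t)$.

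We can therefore join $\la$ to $\la(\tilde H^1,\kappa_0)$ by a line segment, and then let $u$ decrease to $0$, through contact forms. If $m_3=0$, all these forms are invariant by the third $Sp(1)$, so they are $K$-invariant in every case. By Gray's theorem, it suffices to identify $\la(\tilde H^0,0)$.

\smallskip\emph{The endpoint.} We have $\tilde H^0=\zeta(t)P_0$, where $\zeta'<0$ on $(0,\pi)$ and
\[ P_0=P(0)=(m_1-m_3)|y_3|^2+(m_1+m_3)|y_4|^2. \]
Put
\[ w_1=\frac{1+(m_1+m_2)\zeta}{2m_1},\qquad w_2=\frac{1-(m_1-m_2)\zeta}{2m_1}. \]
Then $w_2=\sin^2(t/2)/m_1$ near $t=0$, and $w_1=\cos^2(t/2)/m_1$ near $t=\pi$. By \eqref{euler}, the functions
\[ y_1=\sqrt{w_1P_0}\,e^{i(\psi_1-\psi_2)},\qquad y_2=\sqrt{w_2P_0}\,e^{i(\psi_1+\psi_2)} \]
are smooth. Together with $y_3,y_4$, they map the cone diffeomorphically onto the hypersurface
\[ (m_1-m_2)|y_1|^2+(m_1+m_2)|y_2|^2=P_0 \]
of $\C^4\setminus0$, and $X$ acts with the stated weights. Finally, $\rho\pr{i,\theta_3}=\ell(y)+\rho\,d\psi_1$, so
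\[ \la(\tilde H^0,0)=-\ell(y)-P_0\,(m_1^{-1}d\psi_1-\zeta\,d\psi)=-\ell(y_1,y_2,y_3,y_4).\qedhere \]
\end{proof}

Every set of weights $(p_1,p_2,-q_1,-q_2)$ defining some $L^{a,b,c}$ arises in this way, with $2m=(p_1+p_2,\,|p_1-p_2|,\,|q_1-q_2|)$ up to order. In particular, $Y^{p,q}$ corresponds to $m=(p,q,0)$.

\section{Non-K\"ahler quotients}\label{nonK}

The first exception is detected by symplectic fillings. We quote three facts.
\begin{enumerate}
\item[(a)] A closed contact manifold whose contact structure is invariant by, and transverse to, a locally free circle action is strongly fillable \cite{NP}. This covers the link of any K\"ahler cone, after a perturbation of its Reeb field within the torus that it generates.
\item[(b)] Attaching a Weinstein handle along a Legendrian sphere that is Lagrangian in a page of a contact open book composes the monodromy with the right-handed Dehn twist in that sphere \cite{vK}.
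\item[(c)] A negative stabilization of a 5-dimensional contact open book has no strong filling \cite[Theorem F]{MNW}. (The semipositivity assumed there is automatic in dimension six.)
\end{enumerate}
Let $D$ be the right-handed Dehn twist of $T^*S^2$. The open book with monodromy $D^{-1}$ is a negative stabilization of the standard $S^5$. By (b) and (c), the one with monodromy $D^{-2}$ is not strongly fillable. Left-handed twists of this kind are studied in \cite{CDK}.

\begin{proposition}\label{book}
For $m=(1,1,0)$, the contact manifold $Y=(S^3\times S^3)/S^1$ is supported by an open book with page $T^*S^2$ and monodromy $D^{-2}$.
\end{proposition}

\begin{proof}
Every orbit has a representative
\[ g_1=g\,e^{-k\beta/2},\qquad g_2=g\,e^{k\beta/2}e^{i\phi},\qquad g_3=1,\qquad 0\le\beta\le\pi/2, \]
and the sign of $g$ is immaterial. Identify $SO(3)$ with the unit cotangent bundle of $S^2$ by $g\mapsto(gi\bar g,gk\bar g)$. Its canonical 1-form is $\alpha_0=-2\pr{j,\bar g\,dg}$, whose Reeb field $R$ generates the geodesic flow $g\mapsto ge^{-jt/2}$. The contact form of $Y$ is
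\[ \alpha=\pr{\bn_1,\theta_2}-\pr{\bn_2,\theta_1}=\sin\beta\ \alpha_0+\cos2\beta\ d\phi. \]

The complex part $\cos\beta\,e^{i\phi}$ of $\bar g_1g_2$ defines an open book with binding $\beta=\pi/2$. On each page, $\alpha$ is the canonical form of the open unit disc bundle of $T^*S^2$, and on the binding it is $\alpha_0$. So this open book supports $\alpha$.

Symplectic parallel transport is along $\pd_\phi+4\sin\beta\,R$. The circle that collapses at the binding is generated by $\pd_\phi+R$, since its flow there is $(g_1,g_2)\mapsto(g_1e^{it/2},g_2e^{it/2})$. To obtain the monodromy relative to the binding, we deform the coefficient $4\sin\beta$ to a function $\chi(\beta)$ equal to $0$ near $\beta=0$ and to $1$ near $\beta=\pi/2$. The return map is then the geodesic flow for time $2\pi\chi$, or equivalently $-2\pi(1-\chi)$. On the other hand, $D^2$ is the geodesic flow for a time that decreases from $2\pi$ at the zero section to $0$ at the boundary. So the monodromy is $D^{-2}$.
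\end{proof}

As a check on the sign, the standard $S^5$ with the open book $\sum z_l^2$ has monodromy $D$, and there the collapsing circle is generated by $\pd_\phi-\half R$.

\begin{proof}[Proof of Theorem \ref{main}{\rm(iii)}]
Suppose that the symplectization of $Y$ is symplectomorphic to a K\"ahler cone with link $Y'$. Each has exactly one end of finite volume, so these ends correspond. The image of $\{1\}\times Y$ and a sufficiently small copy of $Y'$ then bound a compact symplectic cobordism, convex along $Y$ and concave along $Y'$. Capping it off by (a) gives a strong filling of $Y$, which Proposition \ref{book} rules out.
\end{proof}

The remaining exceptions are non-compact relatives of the Hamiltonian actions without invariant K\"ahler structure found by Tolman \cite{Tol} and Woodward \cite{Woo}.

\begin{proof}[Proof of Theorem \ref{main}{\rm(iv)}]
Let $m=(1,0,n)$, and suppose that a compatible invariant complex structure exists. The group $K$ contains the second $Sp(1)$. The wedge product $\Xi$ of the $(1,0)$ parts of its three generators is a $K$-invariant holomorphic section of the anticanonical bundle.

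By \eqref{lamn}, the moment map of this $Sp(1)$ is $\pm\bar g_2\bb g_2$. It vanishes where $\bn_1=\bn_3$ and $a=c/(n-1)$. The orbit of such a point in the quotient has dimension 3, because $Sp(1)$ acts freely on $h$ and fixes $x$, whereas $X$ moves $x$. This orbit is Lagrangian, hence totally real. Therefore $\Xi\not\equiv0$.

The quotient $\Sigma$ of the zero section is a 2-dimensional $Sp(1)$ orbit. So $\Xi$ vanishes at all points of $\Sigma$, and to the same order at each. The point $h=1$ of $\Sigma$ is fixed by the 2-torus generated by $X_2,X_3$. This torus preserves the induced $SU(3)$ structure, so it acts on the tangent space as a maximal torus of $SU(3)$. Its weights do not depend on the choice of compatible invariant complex structure.

Take holomorphic coordinates $\zeta_1,\zeta_2,\zeta_3$ that linearize the torus action. Being the fixed set of $X_3$, the curve $\Sigma$ is a coordinate axis. Invariance forces
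\[ \Xi=G(\zeta_1\zeta_2\zeta_3)\,\pd_1\we\pd_2\we\pd_3, \]
where $G$ has a zero of finite order $e\ge1$ at $0$. But then $\Xi$ vanishes to order $3e$ at the origin, and to order $2e$ at nearby points of $\Sigma$. This is a contradiction.
\end{proof}

\section{Other weights on $\R^8$}\label{weights}

We conclude with the cone $\sC=(\HH^2\setminus0)/U(1)$ of \cite{ABS}, where $U(1)$ acts by right multiplication with generator $Y_1$. A general circle in $SO(5)$ fixes isolated rays of $\sC$, along which the quotient is singular. Nevertheless, the quotient still has a flat model.

Let $\om_1,\om_2,\om_3$ be the K\"ahler forms defined by right multiplication by $i,j,k$. The constant Cayley form
\[ \Psi=\half(\om_2^2+\om_3^2-\om_1^2) \]
is invariant by $Sp(2)\times U(1)$. So $Y_1\ip\Psi$ defines a closed $G_2$ structure on $\sC$, as in Fowdar's work \cite{Fow}.

\begin{theorem}
For every circle subgroup of $SO(5)$, there is a circle-equivariant homeomorphism of $\sC$ that restricts to a diffeomorphism of $\sC\setminus F$ and pulls $X\ip Y_1\ip\Psi$ back to $\pm\si$.
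\end{theorem}

\begin{proof}
Both $\varphi$ and $Y_1\ip\Psi$ are closed, invariant and homogeneous. After a radial reparametrization, each has the form $d(\varrho\beta)$, with $\varrho\in\R^+$ and $\beta$ an invariant 2-form on $\CP^3$. Necessarily $\beta=A\hat\tau+B\nu$ for constants $A,B$, and
\[ d(\varrho\beta)=A\,d\varrho\we\hat\tau+B\,d\varrho\we\nu+(A+B)\varrho\,d\nu. \]
This is a $G_2$ form if and only if $AB>0$. Indeed, if $AB>0$, it is equivalent at each point to \eqref{phi} by rescaling the radial, vertical and horizontal directions. Conversely, the associated bilinear form is proportional to $A(A+B)^2$ on horizontal vectors and to $B(A+B)^2$ on vertical ones. After changing a sign if necessary, we can therefore join the two forms by a line segment $\varphi_u=d(\varrho\beta_u)$ of $G_2$ forms.

We now apply Moser's argument, taking care near $F$. Put $\xi=X\ip(\beta_1-\beta_0)$, so that $\si_u=X\ip\varphi_u$ has derivative $-d(\varrho\xi)$ in $u$. Both $\xi$ and $d\xi=-X\ip d(\beta_1-\beta_0)$ vanish on the fixed set in $\CP^3$, and $|X|$ is comparable to the distance from this set. The homotopy formula in a tubular neighbourhood provides a smooth invariant function $G$ on $\CP^3$ such that $G$ and $\xi-dG$ are $O(|X|^2)$. The 1-form $\xi'=\varrho\xi-d(\varrho G)$ is then smooth and invariant, annihilates $X$, and is $O(|X|^2)$.

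Using the metric and cross product of $\varphi_u$, set
\[ V_u=-|X|^{-2}\,X\times(\xi')^\sharp, \]
so that $V_u\ip\si_u=\xi'$. The cross product is smooth and $O(|X|^3)$, so $V_u$ extends by zero to a locally Lipschitz vector field on $\sC$. It commutes with the circle and with dilations. Its flow therefore exists for $0\le u\le1$, fixes $F$, and is smooth elsewhere. Since $\mathscr L_{V_u}\si_u=d(\varrho\xi)$, this flow pulls $\si_u$ back to $\si_0$.
\end{proof}

\end{document}
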